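\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Example}{Example}

\newcommand{\ox}{\otimes}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CA}{\mathscr{A}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\CV}{\mathscr{V}}
\newcommand{\CX}{\mathscr{X}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\co}[1]{\CC\langle #1\rangle}
\DeclareMathOperator{\Auton}{Auton}
\DeclareMathOperator{\Dsc}{Dsc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\rk}{rk}

\newcommand{\hexa}[1]{\begin{tikzpicture}[baseline=0,scale=1.05,>=stealth,
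  shorten >=1.5pt,shorten <=1.5pt,font=\scriptsize]
\coordinate (a) at (0,0);\coordinate (b) at (1,1);\coordinate (p) at (2,1);
\coordinate (c) at (3,0);\coordinate (d) at (2,-1);\coordinate (q) at (1,-1);
\draw[->] (a)--node[above left]{$U_0$}(b);\draw[->] (p)--node[above]{$J$}(b);
\draw[->] (p)--node[above right]{$U_1$}(c);\draw[->] (d)--node[below right]{$V_1$}(c);
\draw[->] (d)--node[below]{$J$}(q);\draw[->] (a)--node[below left]{$V_0$}(q);
#1\end{tikzpicture}}

\begin{document}
\title{Morphisms between freely adjoined monoidal duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18M05; 18M30; 18A40; 18D20}

\begin{abstract}
\noindent Let $\CC[J^{\vee}]$ be obtained from a monoidal category $\CC$ by freely adjoining a right dual to an object $J$. Coulembier, Street and Van den Bergh expressed $\CC[J^{\vee}](U,V)$ as a coend when $U$ or $V$ lies in $\CC$. We remove this restriction, and we allow iterated left and right duals of all objects. Every hom of the free autonomous category $\Auton\CC$ is an explicit finite colimit of iterated coends of homs of $\CC$, indexed by dissections of a polygon.

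If $J^{\vee}$ occurs $m$ times in $U$ and $n$ times in $V$, then $\CC[J^{\vee}](U,V)$ is glued from $\binom{m+n}{m}$ coends indexed by lattice paths, and in general none of them can be omitted. The formulas hold for categories enriched in any cocomplete symmetric monoidal closed category. In the linear case they give a criterion for all homs of $\Auton\CC$ to be finitely generated.
\end{abstract}

\section*{Introduction}

Free structures with duals exist for general reasons; the problem is to say what their morphisms are. Kelly and Laplaza \cite{KL} solved it for the free compact closed category on a category, Schanuel and Street \cite{SS} for the free adjunction, and Preller and Lambek \cite{PL} for the free autonomous category on a category. When the starting category $\CC$ is already monoidal, its morphisms can join many strings together and the problem is harder. Mimram \cite{Mim} and Delpeuch \cite{Del} described the free autonomous category $\Auton\CC$ by terms or diagrams modulo relations, and showed that it contains $\CC$ as a full subcategory.

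Our starting point is the paper \cite{CSV} of Coulembier, Street and Van den Bergh. They adjoin a single right dual, prove that $\CC\to\CC[J^{\vee}]$ is fully faithful, and compute $\CC[J^{\vee}](U,V)$ as an iterated coend when one of $U,V$ is in $\CC$. For other $U,V$ they define a function $\zeta_{m,n}$ from a coend to the hom set and observe that it need not be surjective. We determine all the homs, both of $\CC[J^{\vee}]$ (Theorem~\ref{lattice}) and of $\Auton\CC$ (Theorem~\ref{main}). In the first case left open in \cite{CSV}, the answer is that $\CC[J^{\vee}](U_0J^{\vee}U_1,V_0J^{\vee}V_1)$ is the pushout of
\begin{gather*}
\int^{X,Y}\CC(U_0,XJ)\times\CC(XU_1,V_0Y)\times\CC(JY,V_1)\quad\text{and}\\
\int^{X,Y}\CC(U_0,V_0Y)\times\CC(JY,XJ)\times\CC(XU_1,V_1)
\end{gather*}
under $\int^{Z}\CC(U_0,V_0ZJ)\times\CC(JZU_1,V_1)$. Here juxtaposition denotes tensor product.

A parallel line of work adjoins adjoints on one side to the morphisms of a category. It includes the fences of Dawson, Par\'e and Pronk \cite{DPP}, the zigzags of Riva and Rovelli \cite{RR}, and the sequent calculus of Clarke, Scherer and Zeilberger \cite{CSZ}. The permutations of left and right rules in \cite{CSZ} are analogous to the relations in our Theorem~\ref{lattice}. Abell\'an \cite{Ab} starts from an $(\infty,2)$-category and obtains the mapping categories as fibres of free bifibrations; for an $(\infty,1)$-category he makes them explicit as localizations of categories of zigzags. We make no claim about $\infty$-categories. What is new here, as far as we know, is a finite formula for each individual hom which holds for arbitrary monoidal $\CC$, for iterated duals on both sides, and with enrichment.

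Section~\ref{polygons} attaches a polygon to a pair of objects of $\Auton\CC$. In Section~\ref{discs} we fill polygons with pasting diagrams that may have several sources and sinks. These ``discs'' extend the pasting schemes of Power \cite{Pow}. They are a dual, combinatorial form of the string diagrams of \cite{JS,Del} and of the locally progressive graphs of \cite{KST}. Section~\ref{dissections} is the heart of the paper: it reduces discs to finitely many shapes and finds all the relations between these. Section~\ref{construction} makes discs into an autonomous category, and Section~\ref{universality} shows that it is $\Auton\CC$. The formulas are read off in Sections~\ref{allhoms} and~\ref{onedual}, and Section~\ref{enriched} treats enriched categories.

\tableofcontents

\section{Iterated duals and polygons}\label{polygons}

Throughout, $\CC$ is a small strict monoidal category with unit $\II$. As in \cite{CSV}, a duality $X\dashv Y$ has counit $X\ox Y\to\II$ and unit $\II\to Y\ox X$, and {\em autonomous} means that all objects have left and right duals.

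We take two existence statements from \cite[Sections 6, 7 and 13]{CSV}. First, there are an autonomous category $\Auton\CC$ and a monoidal functor $\Omega:\CC\to\Auton\CC$ such that, for autonomous $\CX$, restriction along $\Omega$ is an equivalence between the groupoids of strong monoidal functors $\Auton\CC\to\CX$ and $\CC\to\CX$. We may take $\Auton\CC$ and $\Omega$ to be strict, with $\Omega$ injective on objects. Second, there is a strict monoidal category $\CC[J^{\vee}]$ such that strong monoidal functors out of it correspond in the same way to those out of $\CC$ which take $J$ to an object with a right dual.

A {\em letter} is a symbol $A^{(n)}$ with $A\in\CC$ and {\em level} $n\in\mathbb{Z}$. A {\em walk} from $m$ to $n$ is a non-empty word of letters, beginning at level $m$ and ending at level $n$, in which consecutive levels differ by at most $1$. In $\Auton\CC$ we interpret letters by $A^{(0)}=\Omega A$ and $A^{(n)}\dashv A^{(n+1)}$, and words by tensor products. Since $\II^{(n)}\cong\II$, every object of $\Auton\CC$ is isomorphic to a walk from $0$ to $0$.

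A {\em polygon} $\Pi$ is an oriented circle divided into directed edges, each labelled by an object of $\CC$, together with an {\em angle} $\alpha(v)\in\{0,1,2\}$ at each vertex $v$. We require that $\alpha(v)=1$ exactly when one edge enters $v$ and the other leaves it, and that
\begin{equation}\label{GB}
\sum_v\bigl(1-\alpha(v)\bigr)=2 .
\end{equation}
Vertices of angle $0$, $1$, $2$ are called {\em sharp}, {\em flat}, {\em reflex} respectively.

We regard a walk $A_1^{(n_1)}\cdots A_k^{(n_k)}$ as an arc, read clockwise. Its $i$-th edge has label $A_i$ and points clockwise if and only if $n_i$ is even. The angle after that edge is $1-(n_{i+1}-n_i)$. Let $V^{\vee}$ denote the walk $V$ written backwards with all levels raised by $1$. For walks $U,V$ from $m$ to $n$, closing up the arc $UV^{\vee}$ with a sharp vertex gives a polygon $\Pi(U,V)$.

\section{Discs}\label{discs}

A {\em face} $F$ is an oriented $2$-cell whose boundary consists of two non-empty directed paths with the same ends. These are its {\em sides}: $\dom F$ runs clockwise and $\cod F$ anticlockwise. The two corners where the sides meet are {\em cusps} and have angle $0$. All other corners have angle $1$.

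A {\em shape} is obtained from finitely many faces by gluing some codomain edges to domain edges, in pairs and respecting directions. We require the result to be a closed topological disc, with total angle $2$ at every interior vertex and at most $2$ at every boundary vertex. A {\em disc} is a shape in which each edge is labelled by an object of $\CC$ and each face $F$ by a morphism $\dom F\to\cod F$. Here, as below, a directed path also stands for the tensor product of its labels. An {\em identity face} is one labelled by an identity morphism. Reversing the orientation, all edge directions and the tensor product of $\CC$ preserves these definitions; this is what we mean by ``symmetry''.

\begin{lemma}\label{basic}
The boundary of a disc is a polygon. A disc has no directed cycles, and its sources and sinks are its sharp boundary vertices. No edge lies on both sides of one face.
\end{lemma}
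\begin{proof}
A face with $k$ corners has total angle $k-2$. Summing over the faces and using Euler's formula gives \eqref{GB}. A minimal directed cycle would enclose a disc with all boundary angles odd, contrary to \eqref{GB}. A vertex is a source or sink exactly when all its corners are cusps, which proves the second sentence. If an edge $e$ lay on both sides of a face, a simple closed curve in the interior of the disc would cross $e$ once and meet no other edge. A maximal directed path through $e$ would cross this curve just once, although both its ends are on the boundary.
\end{proof}

There are two {\em moves} on discs.
\begin{itemize}
\item[(M1)] Delete an interior edge $x$, provided that at each end of $x$ one of the two adjacent corners is a cusp. The adjacent faces are then $f:A\to PxQ$ and $g:P'xQ'\to B$, where one of the paths $P,P'$ and one of $Q,Q'$ are empty. They become one face with label $(P\ox g\ox Q)\circ(P'\ox f\ox Q')$.
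\item[(M2)] Erase an interior vertex that has just two edges, and tensor their labels.
\end{itemize}
Let $\sim$ be the equivalence relation they generate, and let $H(\Pi)$ be the set of equivalence classes of discs with boundary $\Pi$. If a whole side of one face is glued to a subpath of a side of another, the two can be {\em merged} by (M2) and (M1). In particular, by splitting off a two-edged face and merging it on the other side, a morphism can be passed across any interior edge.

A {\em sector} at a vertex is a sequence of consecutive corners. A sector between an entering edge and a leaving edge has odd angle, hence angle $1$.

\begin{lemma}\label{flip}
Let $S$ be a sector between an edge $e$ entering $v$ and an edge $e'$ leaving $v$. By {\rm(M1)} and its inverse, deleting only edges strictly inside $S$, we can make $S$ a single corner of an identity triangle whose sides are $ee'$ and a new edge.
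\end{lemma}
\begin{proof}
Split off an identity triangle $T$ at the corner of $S$ of angle $1$. If $S$ has other corners, one of them is a cusp next to $T$. The edge between them can be deleted, because $T$ has a cusp at its other end. Now $S$ has fewer corners, and we repeat.
\end{proof}

Let $\gamma$ be a non-empty directed path in a disc $\Gamma$; it is simple by Lemma~\ref{basic}. Draw $\Gamma$ in the plane, slit the plane along $\gamma$, and fill the slit with two identity faces $L^+:\gamma\to x$ and $L^-:x\to\gamma$, where $x$ is a new edge. Thus the codomain edges which lay on $\gamma$ are now glued to $L^+$, and the domain edges to $L^-$. At each inner vertex of $\gamma$, a sector of angle $1$ has been replaced by a corner of angle $1$, and that sector with another such corner surrounds a new interior vertex. So we obtain a disc $\Gamma^{\gamma}$ with the same boundary as $\Gamma$. We say that $\gamma$ {\em survives} a move which deletes none of its edges and erases neither of its ends.

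\begin{lemma}\label{lens}
\begin{itemize}
\item[(a)] If $\Gamma$ and $\Gamma_1$ differ by a move which $\gamma$ survives, then $\Gamma^{\gamma}$ and $\Gamma_1^{\gamma}$ are related by moves which $x$ survives.
\item[(b)] Let $\gamma=\delta(\dom F)\rho$ and $\gamma'=\delta(\cod F)\rho$, where $F$ has label $f$, and put $h=\delta\ox f\ox\rho$. Merge $F$ with $L^-$ in $\Gamma^{\gamma}$, and with $L^+$ in $\Gamma^{\gamma'}$. The results differ only in the label of $x$ and in the labels of its two faces, which are $(1,h)$ and $(h,1)$ respectively.
\item[(c)] $\Gamma^{\gamma}\sim\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), perform the same move in $\Gamma^{\gamma}$; if it erases a vertex of $\gamma$, erase both copies. In (b), both results have faces $\gamma\to x$ and $x\to\gamma'$, glued to the other faces in the same way. We prove (c) by induction on the length of $\gamma$. For a single edge, merge $L^+$ and $L^-$ into a neighbouring face. Otherwise, by Lemma~\ref{flip} and (a), we may assume that the last two edges of $\gamma$ are a side of a triangle. Then (b) gives $\Gamma^{\gamma}\sim\Gamma^{\gamma'}$ with $\gamma'$ shorter.
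\end{proof}

By \eqref{GB}, a polygon without reflex vertices is the boundary of a face.

\begin{proposition}\label{convex}
If $\Pi$ is the boundary of a face $A\to B$, then labelling that face gives a bijection $\CC(A,B)\cong H(\Pi)$. A disc made of identity faces corresponds to an identity morphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{basic}, a disc $\Gamma$ with boundary $\Pi$ is a connected plane graph with no directed cycles, one source and one sink, both on the exterior face. Power's pasting theorem \cite{Pow} says that in such a graph one can pass from the path $A$ to the path $B$ by replacing $\dom F$ by $\cod F$ one face at a time, and that the composite of the whiskered labels does not depend on the order chosen. This composite is unchanged by the moves, since an order for the coarser disc refines to one for the finer. Finally $\Gamma\sim\Gamma^{A}$, and the faces of $\Gamma$ can be merged into $L^-$ in any such order. So $\Gamma$ is equivalent to a single face.
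\end{proof}

We write $\Delta:U\Ra V$ for a disc with boundary $\Pi(U,V)$. If $V$ is an arc of the boundary of $\Gamma$, we can {\em attach} $\Delta$ there by its arc $V^{\vee}$. The result is a disc $\Gamma\cup\Delta$ in whose boundary $V$ is replaced by $U$. Likewise $\Delta$ can be attached by its arc $U$ to an arc $U^{\vee}$. Attaching respects $\sim$ in both variables.

\begin{lemma}\label{collar}
For each walk $U$ there is a disc $1_U:U\Ra U$ such that attaching it, in either way, does not change the class of a disc. Its faces are identity faces, and its edge labels are $\II$ and those of $U$. If $U$ consists of two letters of different levels, then $1_U$ consists of two triangles whose common edge has label $\II$ and joins the middle vertices of the two copies of $U$.
\end{lemma}
\begin{proof}
We first arrange that $\Gamma\cup1_U\sim\Gamma$ whenever $U$ is an arc of the boundary of $\Gamma$. For one letter, or two of equal level, a single identity face will do by Lemma~\ref{lens}(c). Now let $U=ab$ have a non-flat middle vertex $v$. By symmetry, assume that $a$ and $b$ enter $v$. Write $a',b',v'$ for the second copy and $r$ for the edge labelled $\II$.

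If $v$ is sharp, take $r:v\to v'$, so that the triangles have sides $ar,a'$ and $br,b'$. Apply the procedure of Lemma~\ref{flip} to the sector from $b$ through $a$ to $r$, starting with the first triangle. It transfers the faces of $\Gamma$ at $v$ to $v'$, one at a time, with their labels unchanged since $f\ox1_{\II}=f$. Then only $b$ and $r$ remain at $v$. Erasing $v$ and merging away the two identity faces gives $\Gamma$.

If $v$ is reflex, take $r:v'\to v$, so that the triangles have sides $a,a'r$ and $b,b'r$. Choose an edge $x$ of $\Gamma$ leaving $v$. By two applications of Lemma~\ref{flip}, we may assume that $a,x,b$ are the only edges of $\Gamma$ at $v$. In $\Gamma\cup1_U$, delete $a$ and $b$ and erase $v$. This gives $\Gamma$.

For $U=u_1\cdots u_k$ with $k>2$, glue $1_{u_{k-1}u_k}$ to $1_{u_1\cdots u_{k-1}}$ along one edge, the second copy of $u_{k-1}$ in the latter. Attaching this disc amounts to attaching its two parts in turn.

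Finally, $1_{U^{\vee}}$ has the same boundary as $1_U$ and can be attached harmlessly in the other way. Attaching the two to each other shows that $1_U\sim1_{U^{\vee}}$.
\end{proof}

\section{Coends for discs}\label{dissections}

Consider a chord of $\Pi$ joining a reflex vertex $p$ to a non-flat vertex $v$. Call it {\em balanced} if the sum of $1-\alpha$ over the vertices strictly between $p$ and $v$ is the same on its two sides. By \eqref{GB}, this sum is then $1$ if $v$ is sharp and $2$ if $v$ is reflex. Direct the chord out of $p$ if the boundary edges enter $p$, and into $p$ otherwise. Once the chord is labelled, cutting along it and halving the angles at its ends gives two polygons. (The direction is right at $v$ because of the parity of the number of non-flat vertices in between.)

A {\em dissection} $D$ of $\Pi$ is a set of non-crossing balanced chords such that each reflex vertex is an end of exactly one of them. Its {\em rank} $\rk D$ is the number of chords with two reflex ends. When we cut along one chord the others remain balanced. So cutting along all of them leaves faces, and $D$ is a shape. All its cusps are at sharp vertices. Conversely, by \eqref{GB}, a shape without interior vertices is a dissection if each interior edge joins a reflex vertex to a non-flat one and each reflex vertex is on exactly one interior edge.

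There are finitely many dissections, and at least one has rank $0$. Indeed, going round from a reflex vertex, the partial sums of $1-\alpha$ pass from $0$ to $3$. A vertex at which they pass from $1$ to $2$ is the sharp end of a balanced chord, and we continue by induction.

Each chord of $D$ occurs in one domain and one codomain, so we can form
\begin{equation}\label{coend}
\co{D}=\int^{(X_e)_{e\in D}}\ \prod_{F}\CC(\dom F,\cod F),
\end{equation}
where $F$ runs over the faces and the variable $X_e\in\CC$ labels the chord $e$. Since morphisms can be passed across edges, there is a canonical function $\co{D}\to H(\Pi)$.

Suppose $D$ has rank $1$. Let $z:p\to q$ be the chord with reflex ends, and let
\begin{equation}\label{wall}
f:A\to PzQ,\qquad g:P'zQ'\to B
\end{equation}
be the adjacent faces. The paths $P,Q,P',Q'$ are non-empty. We define dissections $D^+$ and $D^-$ of rank $0$ by replacing $z$ with a chord $y$ out of $p$ and a chord $w$ into $q$, so that these two faces become three:
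\[
\begin{array}{lllll}
D^+: & A\to Py, & P'y\to wQ, & wQ'\to B & \quad(y=zQ,\ w=P'z),\\
D^-: & A\to wQ, & wQ'\to Py, & P'y\to B & \quad(y=zQ',\ w=Pz).
\end{array}
\]
Labelling $y$ and $w$ as indicated, and the three faces by $f,1,g$, defines functions $\co{D}\to\co{D^{\pm}}$. Each is realized by moves: split an identity face off each of $f$ and $g$ to create $y$ and $w$, then delete $z$. Define $E(\Pi)$ by the coequalizer
\begin{equation}\label{coeq}
\coprod_{\rk D=1}\co{D}\ \rightrightarrows\ \coprod_{\rk D=0}\co{D}\ \longrightarrow\ E(\Pi).
\end{equation}
We obtain a function $\zeta:E(\Pi)\to H(\Pi)$.

\begin{Example}
If the non-flat angles of $\Pi$ are $0,0,2,0,0,2$ in cyclic order, there are three dissections, and $E(\Pi)$ is a pushout. They are drawn here for $\Pi(U_0^{(0)}J^{(1)}U_1^{(0)},V_0^{(0)}J^{(1)}V_1^{(0)})$, with the one of rank $1$ in the middle.
\begin{equation}\label{hexagon}
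\hexa{\draw[->,thick](a)--(p);\draw[->,thick](q)--(c);}\quad
\hexa{\draw[->,thick](q)--(p);}\quad
\hexa{\draw[->,thick](q)--(b);\draw[->,thick](d)--(p);}
\end{equation}
\end{Example}

\begin{theorem}\label{normal}
For every polygon $\Pi$, the function $\zeta:E(\Pi)\to H(\Pi)$ is bijective.
\end{theorem}
\begin{proof}
We use induction on the number of reflex vertices, starting from Proposition~\ref{convex}. Fix a reflex vertex $p$. By symmetry, assume that the boundary edges enter $p$. A {\em ray} in a disc with boundary $\Pi$ is a directed path from $p$ to a sink. Rays exist by Lemma~\ref{basic}.

\smallskip
{\em Step 1: cutting along a ray.} Let $\gamma$ be a ray in $\Gamma$ ending at $u$. The new edge of $\Gamma^{\gamma}$ divides the angle at $p$ as $1+1$, so it is a balanced chord by \eqref{GB}. With label $X$, this chord cuts $\Pi$ into polygons $\Pi'(X)$ and $\Pi''(X)$ having fewer reflex vertices. Dissections of these combine with the chord to give a dissection of $\Pi$. Ranks add, and the operations $D\mapsto D^{\pm}$ are respected. So the induction hypothesis gives a function
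\[
\int^{X}H(\Pi'(X))\times H(\Pi''(X))\cong\int^{X}E(\Pi'(X))\times E(\Pi''(X))\longrightarrow E(\Pi),
\]
where morphisms of $\CC$ act on $H$ by attaching two-edged faces. Let $\Phi(\Gamma,\gamma)$ be its value on the two pieces of $\Gamma^{\gamma}$. From Lemma~\ref{lens} and the definition we have:
\begin{itemize}
\item[(i)] $\Phi(\Gamma,\gamma)$ is unchanged by moves which $\gamma$ survives;
\item[(ii)] it is unchanged when one side of a face, occurring in $\gamma$, is replaced by the other;
\item[(iii)] $\zeta\Phi(\Gamma,\gamma)$ is the class of $\Gamma$;
\item[(iv)] if $\Gamma$ is a labelled dissection of rank $0$ and $\gamma$ is its chord at $p$, then $\Phi(\Gamma,\gamma)$ is the class of $\Gamma$ in $E(\Pi)$.
\end{itemize}
It suffices to prove that $\Phi(\Gamma,\gamma)$ is independent of $\gamma$. For then it is invariant under every move, as we see from (i) by choosing a ray in the coarser disc, and it is inverse to $\zeta$ by (iii) and (iv).

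\smallskip
{\em Step 2: two rays $x,x'$ of length one give the same value.} The part of $\Gamma$ between $x$ and $x'$ is a disc in which $p$ is sharp. By induction and (i), we may assume that this part is a labelled dissection of rank $0$. Let $x,z_1,\dots,z_k,x'$ be its edges at $p$, in order, and let $F_0,\dots,F_k$ be the faces between them. Each $z_i$ ends at a reflex vertex. The cusps of $F_i$ are at sharp vertices, so both sides of $F_i$ are rays, and they have the same value by (ii). Moreover $x$ is a side of $F_0$ and $x'$ is a side of $F_k$. It remains to compare, for $z=z_i$, the sides $zQ$ and $zQ'$ of the two faces adjacent to $z$.

Split identity faces off these two faces, creating edges $y$ and $y'$ parallel to $zQ$ and $zQ'$. The new edges cut $\Gamma$ into three pieces. The middle one is a dissection of rank $0$ whose only chord at $p$ is $z$. By induction, replace the outer ones by dissections of rank $0$. These have no chord at $p$, which is flat in them. Now delete $y$ and $y'$. Both rays have survived, and the disc has become a dissection $D$ of $\Pi$ of rank $1$, with $z,Q,Q'$ as in \eqref{wall}.

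Follow the moves from $D$ to $D^+$. The first creates an identity face with sides $zQ$ and $y$, and $y$ survives the others. By (i), (ii) and (iv), the value at $zQ$ is the class of our labelling of $D$ taken through $\co{D^+}$. In the same way, the value at $zQ'$ is its class taken through $\co{D^-}$. These are equal by \eqref{coeq}.

\smallskip
{\em Step 3: arbitrary rays.} We show, by descending induction on the length of a directed path $\delta$ from $p$, that all rays beginning with $\delta$ have the same value. The empty path then gives the theorem. Let $\delta$ end at $v$. If $v$ is a sink there is nothing to prove. Otherwise each edge $e$ leaving $v$ has a value, that of the rays beginning with $\delta e$. If $e$ and $e'$ bound a corner, they begin the two sides of a face, and their values agree by (ii). Since the angle at $v$ is at most $2$, the edges leaving $v$ are consecutive unless $v$ is a reflex boundary vertex which both boundary edges leave. In that case they form two runs, separated by the entering edges, and $v\neq p$.

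So take rays $\delta\rho$ and $\delta\rho'$ leaving $v$ in different runs. The paths $\rho$ and $\rho'$ meet only in $v$. Otherwise parts of them would form a simple closed curve enclosing the last edge of $\delta$. As there are no directed cycles, $\delta$ would meet this curve only in $v$, so the boundary vertex $p$ would be strictly inside it.

We can therefore apply Lemma~\ref{flip} at any inner vertex of $\delta$, $\rho$ or $\rho'$ with both rays surviving, and then shorten by (ii). This reduces us to the case where $\delta,\rho,\rho'$ are single edges, with $\delta$ still between $\rho$ and $\rho'$ at $v$. Finally apply Lemma~\ref{flip} and (ii) to the two disjoint sectors from $\delta$ to $\rho$ and from $\delta$ to $\rho'$. Both rays now have length one, and Step~2 applies.
\end{proof}

\section{Construction of $\Dsc\CC$}\label{construction}

For integers $m,n$, the walks from $m$ to $n$ are the objects of a category $\mathfrak{D}(m,n)$ with homs $H(\Pi(U,V))$. Composition is by attaching, and Lemma~\ref{collar} supplies the identities. Given $\Delta:U\Ra V$ and $\Delta':U'\Ra V'$ such that $VV'$ is a walk, put
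\[
\Delta\ox\Delta'=1_{VV'}\cup\Delta\cup\Delta'\ :\ UU'\Ra VV' .
\]
Lemma~\ref{collar} and induction on expressions give the following rule.
\begin{itemize}
\item[($*$)] An expression formed from discs $\Delta_i$ and identities by $\circ$ and $\ox$ is represented by the identity of its codomain with the $\Delta_i$ attached in turn. That identity can be omitted if the $\Delta_i$, so glued to one another, already form a disc with the required boundary.
\end{itemize}
Hence $\ox$ is functorial and strictly associative. In particular, replacing a subwalk by an isomorphic one gives an isomorphic walk.

Call a morphism {\em plain} if it is represented by a disc of identity faces. Plain morphisms are closed under $\circ$ and $\ox$. By Proposition~\ref{convex}, there is at most one plain morphism between two given walks of constant level.

For $U=u_1\cdots u_k$ starting at level $m$, let $\lambda_U:\II^{(m)}U\Ra U$ be the identity triangle $\II^{(m)}u_1\Ra u_1$ tensored with the identity of the rest of $U$. It has a plain inverse. For $\Delta:U\Ra V$, rule ($*$) shows that $\lambda_V\circ(1\ox\Delta)\circ\lambda_U^{-1}$ is $\Delta$ with the two triangles of Lemma~\ref{collar} attached at its initial vertex. This is equivalent to $\Delta$, so $\lambda$ is natural. Right unit constraints are obtained in the same way, and the triangle axiom holds by uniqueness of the plain morphism $u\,\II^{(n)}v\Ra uv$ for letters $u,v$ of level $n$. Thus we have a bicategory $\mathfrak{D}$ whose objects are the integers. We write its composition from left to right.

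Let $\Dsc\CC$ be the monoidal category $\mathfrak{D}(0,0)$. Define $\Lambda:\CC\to\Dsc\CC$ by $\Lambda A=A^{(0)}$, sending a morphism to a two-edged face. By Proposition~\ref{convex}, $\Lambda$ is fully faithful, and it is strong monoidal with plain constraints. A strict monoidal functor $F:\CC\to\CC'$ induces, by relabelling, a strict monoidal functor $\Dsc F$ with $(\Dsc F)\Lambda=\Lambda F$.

\begin{proposition}\label{auton}
There are objects $A_{[n]}$ of $\Dsc\CC$, for $A\in\CC$ and $n\in\mathbb{Z}$, with $A_{[0]}=\Lambda A$ and $A_{[n]}\dashv A_{[n+1]}$. Each walk from $0$ to $0$ is isomorphic to the tensor product obtained by replacing every letter $A^{(n)}$ by $A_{[n]}$. In particular, $\Dsc\CC$ is autonomous.
\end{proposition}
\begin{proof}
Put $\up=\II^{(n)}\II^{(n+1)}$ and $\dn=\II^{(n+1)}\II^{(n)}$. We claim that these are mutually inverse equivalences in $\mathfrak{D}$, by means of plain isomorphisms with plain inverses. By relabelling, it is enough to see this when $\CC$ is the terminal category. Then every $H(\Pi)$ is non-empty. The polygons $\Pi(\up\dn,\up\dn)$ and $\Pi(\dn\up,\dn\up)$ have the non-flat angles of \eqref{hexagon}. So by Theorem~\ref{normal} the walks $\up\dn$ and $\dn\up$ have no endomorphisms other than the identity, and the same holds for $\II^{(n)}$ and $\II^{(n+1)}$. This proves the claim.

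Next put $A^*=\II^{(n)}A^{(n+1)}\II^{(n)}$. Each of the polygons $\Pi(A^{(n)}A^*,\II^{(n)})$ and $\Pi(\II^{(n)},A^*A^{(n)})$ has one reflex vertex and one dissection. In both dissections the two edges labelled $A$ lie on opposite sides of the same face. Labelling the chord by $\II$ therefore gives plain morphisms
\[
\varepsilon:A^{(n)}A^*\Ra\II^{(n)},\qquad\eta:\II^{(n)}\Ra A^*A^{(n)} .
\]
One snake composite is a plain endomorphism of $A^{(n)}$, so it is the identity. The other is a plain endomorphism $s$ of $A^*$. We have $A^*\cong\up A^{(n+1)}\dn$, and hence $\dn A^*\up\cong A^{(n+1)}$, by plain isomorphisms with plain inverses. So $\dn\ox s\ox\up$ is conjugate to a plain endomorphism of $A^{(n+1)}$, and is the identity. Since $\up$ and $\dn$ are equivalences, $s$ is the identity. Thus $A^{(n)}\dashv\up A^{(n+1)}\dn$.

For $n\neq0$, let $\tau_n:0\to n$ be the composite of $|n|$ walks $\up$ or $\dn$, let $\bar\tau_n$ be its inverse equivalence, and put $A_{[n]}=\tau_nA^{(n)}\bar\tau_n$. Conjugating the duality above gives $A_{[n]}\dashv A_{[n+1]}$. Finally, replacing each letter $A^{(n)}$ of a walk by $\II^{(n)}A^{(n)}\II^{(n)}$ makes the walk a composite of letters and of walks $\up$ and $\dn$. This composite is isomorphic to the stated tensor product.
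\end{proof}

\section{Universality of $\Dsc\CC$}\label{universality}

The definition of $H(\Pi)$ does not mention the unit object. So we can define $H_{\CB}(\Pi)$ with labels in any monoidal category $\CB$ that is strictly associative, such as $\Dsc\CC$. A strong monoidal functor $F:\CB\to\CB'$ between such categories induces
\[
F_*:H_{\CB}(\Pi)\to H_{\CB'}(F\Pi)
\]
by applying $F$ to all labels and composing the face labels with the constraints of $F$. This respects (M1) by naturality and associativity of the constraints. It respects (M2) because a constraint can be passed across an edge. Clearly $(GF)_*=G_*F_*$.

\begin{lemma}\label{subst}
The function $\Lambda_*:H_{\CC}(\Pi)\to H_{\Dsc\CC}(\Lambda\Pi)$ has a left inverse.
\end{lemma}
\begin{proof}
Take a disc labelled in $\Dsc\CC$. Replace each edge by the arc given by its label, and each face by a disc representing its label. The old vertices keep their angles, since all the walks begin and end at level $0$. A new vertex has angle $\alpha+(2-\alpha)=2$. So we get a disc labelled in $\CC$ with boundary $\Pi$, whose class does not depend on the representatives. A move (M2) does not alter it. A move (M1) does not alter its class, by the second sentence of ($*$). Finally, a face of $\Lambda_*\Gamma$ is labelled by the class of the corresponding single face of $\Gamma$, by Proposition~\ref{convex}. So we recover $\Gamma$ from $\Lambda_*\Gamma$.
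\end{proof}

\begin{theorem}\label{universal}
The functor $\Lambda$ extends along $\Omega$ to a monoidal equivalence $\Auton\CC\simeq\Dsc\CC$.
\end{theorem}
\begin{proof}
Put $\CA=\Auton\CC$. By Proposition~\ref{auton} there is a strong monoidal functor $G:\CA\to\Dsc\CC$ with $G\Omega\cong\Lambda$, and it is essentially surjective. As $\Omega$ is injective on objects, we may arrange that $G\Omega=\Lambda$. Then $G_*\Omega_*=\Lambda_*$, so $\Omega_*$ has a left inverse by Lemma~\ref{subst}. Hence $\Dsc\Omega:\Dsc\CC\to\Dsc\CA$ is faithful.

The functors $(\Dsc\Omega)G$ and $\Lambda_{\CA}$ from $\CA$ to the autonomous category $\Dsc\CA$ agree after restriction along $\Omega$, so they are isomorphic. Thus $(\Dsc\Omega)G$ is fully faithful. Since $\Dsc\Omega$ is faithful, $G$ is fully faithful.
\end{proof}

In particular $\Omega$ is fully faithful. This is known \cite{Mim,Del,CSV}, but we have not used it.

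\section{Coends for all homs of $\Auton\CC$}\label{allhoms}

Theorems~\ref{normal} and~\ref{universal} and Proposition~\ref{auton} together prove our main result.

\begin{theorem}\label{main}
Let $U$ and $V$ be any objects of $\Auton\CC$, written as walks from $0$ to $0$. There is a coequalizer
\[
\coprod_{\rk D=1}\co{D}\ \rightrightarrows\ \coprod_{\rk D=0}\co{D}\ \longrightarrow\ (\Auton\CC)(U,V).
\]
Here $D$ runs over the finitely many dissections of $\Pi(U,V)$ of the given rank, $\co{D}$ is the coend \eqref{coend}, and the parallel arrows are induced by $\co{D}\to\co{D^{\pm}}$.
\end{theorem}

No dissection of rank $0$ can be left out. To see this, fix one, say $D$. Let $\CC_D$ be the free strict monoidal category with a generating object for each edge of the shape $D$, boundary edges included, and a generating morphism $\dom F\to\cod F$ for each face. Label each boundary edge by itself.

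\begin{proposition}\label{sharp}
The set $\CC_D\langle D\rangle$ has one element, and $\CC_D\langle D'\rangle$ is empty for every other dissection $D'$ of rank $0$.
\end{proposition}
\begin{proof}
Counting generators assigns a cellular $1$-chain $[A]$ on $D$ to each object of $\CC_D$, and a $2$-chain $[f]$ to each morphism $f:A\to B$, with $\partial[f]=[A]-[B]$. In particular $\partial[A]=\partial[B]$. Take a labelling of a dissection $D'$ of rank $0$, and let $X$ label a chord $v\to w$. Summing over the faces on one side of the chord gives $\partial[X]=w-v$. Since $[X]$ is non-negative and $D$ has no directed cycles, $[X]$ is a directed path from $v$ to $w$ in $D$. One of $v,w$ is reflex. There the only edge of $D$ with the right direction is the chord of $D$, whose other end is a source or a sink. So the path is that chord. Hence $D'=D$, and each chord is labelled by itself. As $\partial$ is injective on $2$-chains, the label of a face $F$ involves the generator $F$ once and no other. So it is that generator.
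\end{proof}

\begin{remark}\label{explicit}
For $\CC_D$ the hom set of Theorem~\ref{main} is therefore a singleton. A labelling of $D$ in $\CC$ is a strict monoidal functor $\CC_D\to\CC$, and our constructions are natural in such functors. So the coprojection $\co{D}\to(\Auton\CC)(U,V)$ is given by {\em any} composite $U\to V$ of face labels, units and counits that makes sense in $\Auton\CC_D$.
\end{remark}

As an application, morphisms from left duals to right duals pass through $\CC$, in an essentially unique way.

\begin{corollary}
Put $\CA=\Auton\CC$. Let $L$ be a tensor product of objects $A^{(n)}$ with $n\le0$, and let $M$ be one with $n\ge0$. Then composition is a bijection
\[
\int^{X\in\CC}\CA(L,\Omega X)\times\CA(\Omega X,M)\ \cong\ \CA(L,M).
\]
\end{corollary}
\begin{proof}
Write $L$ and $M$ as walks with the same bounds on their levels, and consider $\Pi(\II^{(0)}\II^{(-1)}L,M)$. The vertex between the first two letters is reflex. Its only balanced chord goes to the vertex between $L$ and $M^{\vee}$, so every dissection contains this chord. With label $X$, it cuts the polygon into $\Pi(L,\II^{(0)}X^{(0)})$ and $\Pi(\II^{(0)}X^{(0)},M)$. Theorem~\ref{main} gives the bijection, and Remark~\ref{explicit} identifies it with composition.
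\end{proof}

\section{Coends for all homs of $\CC[J^{\vee}]$}\label{onedual}

Take arbitrary objects
\[
U=U_0J^{\vee}U_1\cdots J^{\vee}U_m,\qquad V=V_0J^{\vee}V_1\cdots J^{\vee}V_n
\]
of $\CC[J^{\vee}]$, with $U_i,V_j\in\CC$. Let $\pi$ be a lattice path from $(0,0)$ to $(m,n)$ with $l$ steps, each of which is $(1,0)$, $(0,1)$ or $(1,1)$. If the $k$-th step ends at $(i,j)$, define $T_k$ and $S_k$ in terms of a variable $X_k$ by the table
\[
\begin{array}{c|ccc}
\text{step}&(1,0)&(0,1)&(1,1)\\ \hline
T_k&X_kJ&V_{j-1}X_k&V_{j-1}X_kJ\\
S_k&X_kU_i&JX_k&JX_kU_i
\end{array}
\]
Put $S_0=U_0$, $T_{l+1}=V_n$ and
\[
\co{\pi}=\int^{X_1,\dots,X_l}\CC(S_0,T_1)\times\CC(S_1,T_2)\times\dots\times\CC(S_l,T_{l+1}).
\]
A diagonal step ending at $(i,j)$, with variable $Z$, can be replaced by two steps in two ways. One is $(1,0),(0,1)$, with variables $V_{j-1}Z$ and $ZU_i$. The other is $(0,1),(1,0)$, with variables $ZJ$ and $JZ$. Inserting the identity of $V_{j-1}ZU_i$, respectively of $JZJ$, gives a function between the corresponding coends. Let $\mathcal{P}_r$ be the set of paths with exactly $r$ diagonal steps.

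\begin{theorem}\label{lattice}
For all $U,V\in\CC[J^{\vee}]$, these functions form a coequalizer
\[
\coprod_{\pi\in\mathcal{P}_1}\co{\pi}\ \rightrightarrows\ \coprod_{\pi\in\mathcal{P}_0}\co{\pi}\ \longrightarrow\ \CC[J^{\vee}](U,V).
\]
\end{theorem}
\begin{proof}
The category $\Auton(\CC[J^{\vee}])$ has the universal property of $\Auton\CC$. So Theorem~\ref{universal}, applied to $\CC[J^{\vee}]$, shows that $\CC[J^{\vee}]\to\Auton\CC$ is fully faithful. We may thus use Theorem~\ref{main}, with $J^{\vee}=J^{(1)}$. In clockwise order, starting just before $U_0$, name the vertices of $\Pi(U,V)$
\[
a_0,\ b_0,p_1,b_1,\dots,p_m,b_m,\ a_n,q_n,\dots,a_1,q_1 .
\]
The $p_i$ and $q_j$ are reflex and the others are sharp. The balanced chords are $p_ia_j$, $b_iq_j$ and $p_iq_j$. Assign to them the points $(i-\frac12,j)$, $(i,j-\frac12)$ and $(i-\frac12,j-\frac12)$. Two chords are non-crossing exactly when their points are comparable in the product order. So a dissection is a chain of such points in which each of $\frac12,\dots,m-\frac12$ occurs once as a first coordinate and each of $\frac12,\dots,n-\frac12$ occurs once as a second. Such a chain is the set of midpoints of the steps of a lattice path, and the rank is the number of diagonal steps. Reading off the faces between consecutive chords gives $S_k\to T_{k+1}$, and $D^{\pm}$ are the two replacements above.
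\end{proof}

If $m=0$ or $n=0$ there is only one path, and we recover the formulas of \cite[Section 10]{CSV}. In general the domain of the function $\zeta_{m,n}$ of that section is one of our $\binom{m+n}{m}$ coends, namely the one whose horizontal steps all come first. The case $m=n=1$ is the pushout in the Introduction.

\begin{remark}
Every $\pi\in\mathcal{P}_0$ is needed, even though only one dual is adjoined. Let $\CC$ be freely generated by objects $J,U_i,V_j,X_k$ and morphisms $f_k:S_k\to T_{k+1}$ as prescribed by $\pi$. The only morphisms out of $S_k$ are $f_k$ and the identity, and $S_k$ neither ends with $J$ nor begins with a $V_j$. By induction on $k$, a path in $\mathcal{P}_0$ with non-empty coend agrees with $\pi$ in its first $k$ steps and their labels. So $\co{\pi}$ is the only non-empty term.
\end{remark}

\begin{Example}
Let $\CC$ be the discrete category $\mathbb{N}$, with $J=1$, and take $U=(J^{\vee}J)^m$ and $V=(J^{\vee}J)^n$ with $n\geq1$. All coends indexed by $\mathcal{P}_1$ are empty. For $\pi\in\mathcal{P}_0$ the coend is a singleton if the first step is vertical, and is empty otherwise. This gives $\binom{m+n-1}{m}$ morphisms, the number of order-preserving functions $\mathbf{m}\to\mathbf{n}$, in agreement with \cite[Section 4]{CSV}.
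\end{Example}

\section{The enriched version}\label{enriched}

Let $\CV$ be a cocomplete symmetric monoidal closed category and let $\CC$ be a small strict monoidal $\CV$-category. Strict monoidal $\CV$-categories with a given monoid of objects are the algebras in $\CV$ for a coloured operad, so they can be presented by generators and relations. Adjoining dual objects, units and counits subject to the snake equations therefore yields the enriched $\Auton\CC$ and $\CC[J^{\vee}]$, as in the linear case of \cite[Sections 12 and 13]{CSV}.

\begin{theorem}\label{enr}
Theorems~\ref{universal}, \ref{main} and~\ref{lattice} hold for $\CV$-categories, with products of hom sets replaced by tensor products of hom objects and with enriched coends.
\end{theorem}
\begin{proof}
To a shape with labelled edges assign the object $\bigotimes_F\CC(\dom F,\cod F)$ of $\CV$. Each move induces a morphism between these objects. Define $H(\Pi)$ to be the colimit of the resulting diagram.

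In Sections~\ref{discs}--\ref{universality}, every choice of a path, sector or order of faces depends only on the shape. New face labels are formed from old ones and from structural morphisms by composing and tensoring, with each old label used exactly once. Each construction therefore defines a morphism in $\CV$ on the tensor product above, and each verification is an equation between such morphisms. This includes Power's theorem, whose proof compares two orders of the faces by the interchange law alone. Since tensoring preserves colimits, constructions that respect the moves in each variable descend to $H$.

Two steps need rewording. In Step~2 of Theorem~\ref{normal}, we replaced a piece with boundary $\Pi'$ by a dissection of rank $0$. By (i), the two morphisms being compared factor through $H(\Pi')$ tensored with the homs of the remaining faces. By induction, the coprojections into $H(\Pi')$ from labelled dissections of rank $0$ are jointly epimorphic, and they remain so after tensoring. So the replacement is legitimate. In Theorem~\ref{universal}, ``faithful'' is to mean split monomorphic on hom objects, which is what Lemma~\ref{subst} provides.
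\end{proof}

The following finiteness property is not visible from the presentation by generators and relations. Its hypotheses hold, for instance, for an additive category over a field with finite-dimensional homs and finitely many isomorphism classes of indecomposable objects.

\begin{corollary}
Let $K$ be a commutative ring and $\CC$ a $K$-linear monoidal category with finitely generated hom modules. Suppose there is a finite set $\mathcal{S}$ of objects such that every identity morphism is a finite sum of morphisms factoring through objects of $\mathcal{S}$. Then all hom modules of the $K$-linear categories $\Auton\CC$ and $\CC[J^{\vee}]$ are finitely generated.
\end{corollary}
\begin{proof}
Write the identity of each chord label as such a sum and use dinaturality. This shows that $\co{D}$ is generated by the labellings with all chord labels in $\mathcal{S}$, so it is finitely generated. By Theorem~\ref{enr}, each hom module is a quotient of a finite direct sum of modules $\co{D}$.
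\end{proof}

\end{document}
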